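# A short proof of the consistency of Markov chain quasi-Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dick and Owen proved that a regular Markov chain sampler with a coupling region remains consistent when its random numbers are replaced by a completely uniformly distributed sequence. We give a short proof directly from the definitions. We bound the error by a nonnegative function of the inputs, which makes the block equidistribution theorems behind the known proof unnecessary. We also show that their companion theorem for contracting Gibbs samplers is false as stated, and we prove a corrected version by the same argument.

## 1. The theorem and its history

Let $Q=[0,1]^d$, and let $\pi$ be a probability distribution on $\Omega\subseteq\mathbb R^s$. Let $\phi:\Omega\times Q\to\Omega$ be the measurable update function of a Markov chain with stationary distribution $\pi$. Let $\psi:Q\to\Omega$ carry the uniform distribution to $\pi$. In [1], $\pi$ has a density and $\psi$ is the inverse Rosenblatt transformation; we need neither restriction.

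For independent uniform $U_0,U_1,\ldots\in Q$, put
$$X_0=\psi(U_0),\qquad X_j=\phi(X_{j-1},U_j).$$
This is a stationary chain, with $X_j\sim\pi$. We also regard $X_j$ as a function of $(U_0,\dots,U_j)\in Q^{j+1}$. The following definitions are those of [1].

* The sampler is **regular** if $f(X_j)$ is Riemann integrable on $Q^{j+1}$ for every $j$ and every bounded continuous $f$.
* A **coupling region** is a Jordan measurable set $C\subseteq Q$ of positive volume such that $\phi(x,u)$ does not depend on $x$ when $u\in C$.
* A sequence $v_1,v_2,\ldots\in[0,1]$ is **completely uniformly distributed (CUD)** if, for every $r$, the overlapping tuples $(v_k,\dots,v_{k+r-1})$ have star discrepancy tending to zero.

By squeezing between step functions, a CUD sequence satisfies
$$\frac1N\sum_{k=1}^N H(v_k,\dots,v_{k+r-1})\longrightarrow\int_{[0,1]^r}H \tag{1}$$
for every Riemann integrable $H$. This is the only property of CUD sequences that we use.

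Given $x_0\in\Omega$, the deterministic sampler is
$$u_i=(v_{d(i-1)+1},\dots,v_{di}),\qquad x_i=\phi(x_{i-1},u_i).$$
It is **consistent** if $\frac1n\sum_{i=1}^nf(x_i)\to\int f\,d\pi$ for every bounded continuous $f$.

**Theorem A** (Chen, Dick and Owen [1, Theorem 2]). *A regular sampler with a coupling region is consistent for every CUD sequence and every starting point.*

### Previous work

Chentsov [2] and Owen and Tribble [3] proved consistency on finite state spaces. Theorem A is the basic result on continuous spaces. Schwedes and Calderhead [4] adapt its method to multiple-proposal samplers. Dick, Rudolf and Zhu [5] and Liu [6] obtain error bounds under other hypotheses on the driving sequence. The recent accounts [7, 8] refer to [1] for consistency, and the proof in [1] is the simplest earlier one that I know.

That proof approximates $f(x_{i+m})$ by a function of the block $(u_i,\dots,u_{i+m})$. It then needs the exact limiting average of that function. The blocks form only every $d$-th tuple in (1), and a subsequence of a uniformly distributed sequence need not be uniformly distributed. The proof therefore has three layers:

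1. The theorem that the *non-overlapping* tuples of a CUD sequence are uniformly distributed. This is quoted as equation (4) of [1]; see [2] and [9, §3.5, Theorem C]. It is the analogue of the Niven–Zuckerman theorem on normal numbers.
2. A lemma deducing the same for *partially overlapping* tuples [1, Lemma 6].
3. A coupling argument with a three-term decomposition of the error.

As written, it also passes to indicators of rectangles through [1, Theorem 1], although the authors note that continuous functions can be treated directly.

### What is new

Our proof removes the first two layers and the passage to rectangles. We bound the error over a whole window of $m$ steps by one nonnegative function $H$ of the inputs. Its sum over every $d$-th tuple is trivially at most its sum over all tuples. This costs a factor $d$, which is harmless because $\mathbb EH/m\to0$. The only added work is an elementary covariance bound, which comes from the same coupling.

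The ingredients have precedents. The stationary comparison chain comes from [2] and [1]. Window averages were used for finite chains in [3]. The idea that an upper bound with a constant loss can suffice comes from the theory of normal numbers, in work of Pyatetskii-Shapiro [10] and Cassels [11].

Section 2 is the entire proof of Theorem A. Sections 3 and 4 treat the second consistency theorem of [1].

## 2. Proof of Theorem A

Let $f$ be bounded and continuous. After subtracting a constant and rescaling, we may assume that $\int f\,d\pi=0$ and $|f|\le1$. Let $c>0$ be the volume of $C$. By the definition of $C$:

> $(*)$ Two runs that use the same inputs agree from the first input in $C$ onward, wherever they started.

Fix $m\ge1$ and put $r=d(m+1)$. On $Q^{m+1}=[0,1]^r$ define
$$S=\sum_{j=1}^m f(X_j),\qquad T=\sum_{j=1}^m\mathbf 1\{U_1,\dots,U_j\notin C\},\qquad H=|S|+2T .$$
The function $H$ is nonnegative. It is Riemann integrable, because the sampler is regular and $C$ is Jordan measurable.

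**Step 1: $H$ bounds every window.** For $i\ge1$, substitute $(U_0,\dots,U_m)=(u_i,\dots,u_{i+m})$. By $(*)$, we have $x_{i+j}=X_j$ for all but at most $T$ of the indices $j=1,\dots,m$. Hence
$$\Big|\sum_{j=1}^m f(x_{i+j})\Big|\le H(u_i,\dots,u_{i+m}). \tag{2}$$

**Step 2: sum over the windows.** For $1\le j\le m$, the sums $\sum_{i=1}^nf(x_i)$ and $\sum_{i=1}^nf(x_{i+j})$ differ by at most $2m$. Averaging over $j$ and using (2) gives
$$\begin{aligned}
\Big|\frac1n\sum_{i=1}^nf(x_i)\Big|
&\le\frac{2m}n+\frac1{mn}\sum_{i=1}^nH(u_i,\dots,u_{i+m})\\
&\le\frac{2m}n+\frac1{mn}\sum_{k=1}^{dn}H(v_k,\dots,v_{k+r-1}).
\end{aligned}\tag{3}$$
The second inequality only adds nonnegative terms: the terms already present are those with $k=d(i-1)+1$. By (1),
$$\limsup_{n\to\infty}\Big|\frac1n\sum_{i=1}^nf(x_i)\Big|\le\frac{d\,\mathbb EH}{m}. \tag{4}$$

**Step 3: $H$ has small mean.** For $j\le k$, let $A$ be the event that at least one of $U_{j+1},\dots,U_k$ lies in $C$. By $(*)$, the variable $f(X_k)\mathbf 1_A$ is a function of these inputs alone. It is therefore independent of $f(X_j)$, which has mean zero. Thus
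$$\big|\mathbb E[f(X_j)f(X_k)]\big|=\big|\mathbb E[f(X_j)f(X_k)\mathbf 1_{A^c}]\big|\le(1-c)^{k-j}.$$
Summing gives $\mathbb ES^2\le2m/c$. Also $\mathbb ET=\sum_{j=1}^m(1-c)^j\le1/c$. So
$$\mathbb EH\le\sqrt{2m/c}+2/c,$$
and the right side of (4) tends to zero as $m\to\infty$. ∎

**Remarks.** The bound (3) does not involve $x_0$, so the convergence is uniform in the starting point. The proof works on any measurable state space, for any bounded measurable $f$ such that each $f(X_j)$ is Riemann integrable. If the $v_k$ are random and (1) holds in probability, as it does for weakly CUD sequences, then (3) gives consistency in probability.

## 3. Contracting samplers

Theorem 4 of [1] replaces the coupling region by contraction on average. Section 4 shows that it is false as stated. The argument above proves the following corrected version.

**Theorem B.** *Let $\rho$ be a metric inducing the topology of $\Omega$. Suppose that the sampler is regular and that*
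$$\rho(\phi(x,u),\phi(y,u))\le L(u)\,\rho(x,y)\qquad\text{for all }x,y,u,$$
*where $L:Q\to[0,\infty)$ is continuous almost everywhere and $-\infty\le\mathbb E\log L(U_1)<0$. Let $(v_k)$ be CUD, and put*
$$\eta(R)=\limsup_{n\to\infty}\frac1n\#\{1\le i\le n:\rho(x_i,x_0)>R\}.$$
*Then the sampler is consistent if and only if $\eta(R)\to0$ as $R\to\infty$. In particular, it is consistent whenever $\rho$ is bounded.*

Compared with [1, Theorem 4], this drops the moment conditions, the Jordan measurability of the sets $B_m$, and the discrepancy condition in growing dimension. All three are recalled in Section 4. It adds two conditions: almost everywhere continuity of $L$, and $\eta(R)\to0$. Section 4 shows that neither can be omitted. Chen's thesis [12] also treats contracting updates. I have not seen its full text, and I claim no priority for the bounded case.

*Proof.* If the sampler is consistent, then $\eta(R)\le\int\min\{1,\rho(x,x_0)/R\}\,\pi(dx)$, which tends to zero.

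Conversely, suppose that $\eta(R)\to0$. On a separable metric space, weak convergence can be tested on bounded Lipschitz functions [13, Theorem 11.3.3]. So we may take $f$ to be $1$-Lipschitz, with $|f|\le1$ and $\int f\,d\pi=0$. Fix $R>0$, and for $j\ge0$ put
$$D_j=\min\big\{2,\ (R+\rho(X_0,x_0))\,L(U_1)\cdots L(U_j)\big\}.$$
Regularity, applied to $\arctan\rho(\cdot,x_0)$, shows that $\rho(X_0,x_0)$ is continuous almost everywhere. Hence $D_j$ is bounded and continuous almost everywhere, so it is Riemann integrable. By the strong law of large numbers, $L(U_1)\cdots L(U_j)\to0$ almost surely. Hence $\mathbb ED_j\to0$.

Let $Y_j$ be the state reached with inputs $U_1,\dots,U_j$ from a point $y$ with $\rho(y,x_0)\le R$. In place of $(*)$ we have
$$|f(X_j)-f(Y_j)|\le D_j. \tag{5}$$
Put $H=|S|+D_1+\dots+D_m$, with $S$ as before.

Taking $y=x_i$ in (5) shows that (2) holds whenever $\rho(x_i,x_0)\le R$. For the other $i$, the left side of (2) is at most $m$. Step 2 therefore gives
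$$\limsup_{n\to\infty}\Big|\frac1n\sum_{i=1}^nf(x_i)\Big|\le\frac{d\,\mathbb EH}m+\eta(R). \tag{6}$$

Now take $y=x_0$. Then $Y_j$ is independent of $X_0$, so
$$\big|\mathbb E[f(X_0)f(X_j)]\big|=\big|\mathbb E\big[f(X_0)(f(X_j)-f(Y_j))\big]\big|\le\mathbb ED_j.$$
By stationarity, $\mathbb ES^2\le2m\sum_{j=0}^{m-1}\mathbb ED_j=o(m^2)$. Thus $\mathbb EH=o(m)$. In (6), let $m\to\infty$ and then $R\to\infty$. ∎

For a strict contraction there is a simple sufficient condition on the inputs. Suppose that $L\le\gamma<1$, and that $b_i=\rho(\phi(x_0,u_i),x_0)$ satisfies $\sum_{i\le n}b_i^p=O(n)$ for some $0<p\le1$. Then $a_i=\rho(x_i,x_0)$ satisfies $a_i^p\le\gamma^pa_{i-1}^p+b_i^p$. Summing gives $\sum_{i\le n}a_i^p=O(n)$, and so $\eta(R)=O(R^{-p})$.

## 4. Why the correction is needed

Theorem 4 of [1] asserts consistency under the following hypotheses.

* **(G1)** The space $(\Omega,\rho)$ is complete and separable. The map $\phi$ is a regular, jointly measurable Gibbs update. For each $u$ it is Lipschitz in $x$, with best constant $\ell(u)$.
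* **(G2)** $\mathbb E\log\ell(U_1)<0$. For some $p>0$ and $x'\in\Omega$, both $\ell(U_1)$ and $\rho(\phi(x',U_1),x')$ have finite $p$-th moments. (This implies the logarithmic moment condition also listed in [1].)
* **(G3)** For a suitable $\gamma\in(0,1)$, every set $B_m(x,\hat x)$ is Jordan measurable. Here $B_m(x,\hat x)\subseteq Q^m$ consists of the inputs that leave the runs from $x$ and $\hat x$ more than $\gamma^m$ apart after $m$ steps.
* **(G4)** The sequence $(v_k)$ is CUD. Whenever $d_n=O(\log n)$, the star discrepancy of its first $n$ tuples of length $d_n$ tends to zero.

We give two counterexamples. Both satisfy (G3) for every $\gamma$, and both satisfy (G4) for overlapping and for non-overlapping tuples.

**The driving sequence.** Almost every independent uniform sequence satisfies (G4) in both senses. Indeed, $n$ tuples of length $k$ split into at most $k$ classes of independent tuples. By Hoeffding's inequality, the frequency of a given box differs from its volume by more than $\varepsilon$ with probability at most $2k\exp(-2\varepsilon^2n/k^2)$. Up to an error $k/n$, it suffices to test the $(n+1)^k$ anchored boxes with corners in $\frac1n\mathbb Z^k$. The resulting bound is summable over all $n$ and $k\le\log^2n$, so the Borel–Cantelli lemma applies. Fix such a sequence $(v_k)$, with distinct terms in $(0,1)$.

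**The samplers.** Both examples have $s=d=2$ and use the maximum norm. Both full conditional distributions are generated by a single function $G$:
$$\phi\big((a,b),(w,w')\big)=(a',b'),\qquad a'=G(b,w),\quad b'=G(a',w').$$
Start at $x_0=(1,1)$. Then $x_i=(y_{2i-1},y_{2i})$, where $y_0=1$ and $y_k=G(y_{k-1},v_k)$.

**Example 1: the run can escape to infinity.** Let $\pi$ be the standard bivariate normal distribution with correlation $1/2$. Its usual Gibbs sampler has
$$G(y,w)=\tfrac12y+\tfrac{\sqrt3}2\,\Phi^{-1}(w),$$
where $\Phi$ is the standard normal distribution function. Set $\Phi^{-1}=0$ at the endpoints $0$ and $1$, which will never occur as inputs.

Each $X_j$ is continuous on the open cube, so the sampler is regular. We have $\ell\equiv1/2$, and all the moments in (G2) are finite. The distance between two runs does not depend on their common inputs, so each $B_m(x,\hat x)$ is either empty or the whole cube. Thus (G1)–(G3) hold.

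For $j=0,1,2,\dots$ in turn, replace $v_{2^j}$ by a number in $(0,1)$ so close to $1$ that
$$y_k\ge k\qquad\text{for all }2^j\le k<2^{j+1}.$$
This is possible because each of these finitely many $y_k$ is an affine function of $\Phi^{-1}(v_{2^j})$ with positive slope. Later replacements do not change earlier $y_k$.

The first $n$ tuples of length $d_n$ involve $O(\log n)$ altered terms, and each term lies in at most $d_n$ tuples. The discrepancy therefore changes by $O(n^{-1}\log^2n)$, and (G4) still holds. But $\|x_i\|\to\infty$, so the sampler is not consistent.

Here $L=1/2$ is continuous. So the condition on $\eta$ cannot be omitted from Theorem B.

**Example 2: a measurable Lipschitz bound is not enough, even on a compact space.** Let $\pi$ be uniform on $\Omega=[0,1]^2$, and use the unaltered sequence $(v_k)$. The intervals
$$I_k=\big[\tfrac34\,2^{1-k},\ \tfrac54\,2^{1-k}\big],\qquad k\ge1,$$
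are disjoint. Let $t_k$ be the tent function supported on $I_k$, with peak $t_k(2^{1-k})=1$. Define
$$G(y,v_k)=(1-t_k(y))\,v_k+t_k(y)\,2^{-k},$$
and put $G(y,w)=w$ for $w\notin\{v_1,v_2,\dots\}$.

For each $y$, we have $G(y,w)=w$ for all but at most one $w$. So $G(y,\cdot)$ generates the uniform distribution, and $\phi$ is a Gibbs update for $\pi$. It is Borel measurable, and it is Lipschitz in $x$ for every input. Since $\ell=0$ almost everywhere and $\Omega$ is bounded, (G2) holds.

Two given runs merge in the first step unless the first scalar input takes one of at most two values. So $B_m(x,\hat x)$ lies in two hyperplanes and has Jordan measure zero. This gives (G3).

For regularity, note that $\psi$ is the identity and that $G(y,w)=w$ outside the closed null set
$$N=(\{0\}\times[0,1])\cup\bigcup_{k\ge1}\big(I_k\times\{v_k\}\big).$$
Hence $X_j=U_j$ whenever no two consecutive scalar inputs form a pair in $N$. This is an open set of full measure, so the sampler is regular and (G1) holds.

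However, $y_k=2^{-k}$ by induction. Thus $x_i\to(0,0)$, and the sampler is not consistent.

Here $\rho$ is bounded, so the continuity assumption on $L$ cannot be omitted from Theorem B. Moreover, $\phi(\cdot,u)$ is constant for almost every $u$. So in Theorem A the Jordan measurability of $C$ cannot be weakened to Lebesgue measurability.
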